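\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\begin{center}
{\Large \bf Potential-independent bounds on the masses\\[2mm]
of the $\eta_b(nS)$ and $\eta_c(nS)$ mesons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
Two-sided bounds on the hyperfine splittings of radially excited quarkonia
are derived from the vector spectrum, the di-electron widths and two lower
splittings. They hold to all orders in a short-range spin-spin potential of
fixed sign and arbitrary shape, for any static potential, and with
spin-symmetric open channels. The quark mass and the strong coupling drop
out. For the $3S$ $b\bar b$ state the central input values give
$18.6<\Delta_3<19.8$ MeV, while the leading-order relation used so far gives
20.3 or 24.3 MeV, depending on a prescription. The resulting mass is
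$M(\eta_b(3S))=10335.9\pm0.6\pm1.9$ MeV, where the first error is the
half-width of the allowed interval and the second comes from the input.
First-order bounds are given for the $4S$--$6S$ $b\bar b$ and the $3S$, $4S$
$c\bar c$ states.
\end{abstract}

\section{Introduction}
The spin-singlet $1S$ and $2S$ levels are now known in both charmonium and
bottomonium \cite{PDG,Belle}, but no higher $\eta_b(nS)$ has been
established. For the hyperfine (HF) splittings
$\Delta_n=M(n{}^3S_1)-M(n{}^1S_0)$ of bottomonium, lattice QCD reproduces
$\Delta_1$ and $\Delta_2$ \cite{Hatton,HPQCD,Meinel}, whereas for the next
level it gives only $\Delta_3=13.4(6.2)$ MeV \cite{Larsen}. Quark models
give, for example, 14, 19 and 20 MeV \cite{models}.

Badalian and Bakker \cite{BB} proposed to take the squared wave function
(w.f.) at the origin, $w_n=|R_n(0)|^2$, from the di-electron widths. With a
chosen coupling and a Gaussian smearing of the spin-spin interaction they
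found $\Delta_n=28$, 12, 10, 6, 6, 3 MeV. The first two values are about half
of those measured later. Burns \cite{Burns1,Burns2} eliminated the coupling
with the ratio
\be
 \Delta_n/\Delta_1=w_n/w_1 ,
\label{LO}
\ee
showed that it survives the coupling to open channels in first order, and
predicted $M(\eta_b(3S))=10334.6\pm2.2$ MeV. This is the best
potential-independent result known to us. It has three uncontrolled
uncertainties.

First, Eq.~(\ref{LO}) assumes a $\delta$-function interaction, and smearing
suppresses each level by a different factor.

Secondly, it is a first-order formula, although
$\Delta_1/[M(2S)-M(1S)]\approx0.11$.

Thirdly, the width formula may be written with the meson mass or with twice
the quark mass. With present data the two choices give $\Delta_3=24.3$ and
20.3 MeV.

Here Eq.~(\ref{LO}) is replaced by exact inequalities, which bound the first
two effects. They turn out to be almost insensitive to the third choice. Two
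tools are borrowed. The sum rule (\ref{A}) below is a bound-state form of
Bethe's effective-range integral \cite{Bethe}, and its sign follows as in
Smorodinsky's theorem \cite{Smor}. The expansion (\ref{volt}) is the spectral
parameter power series \cite{KP}. To our knowledge the resulting constraints
on the singlet masses, in particular the main result (\ref{B}), are new.

We consider the triplet and singlet $S$-wave Hamiltonians
\be
 H_t=\Big(-\frac1m\frac{d^2}{dr^2}+V(r)\Big)\oplus H'+U,
 \qquad H_s=H_t-W(r).
\label{H}
\ee
The first component of a state is the $Q\bar Q$ w.f. $rR(r)$, and $W$ acts on
this component only. The operator $H'$ describes any other channels and is
bounded below. The coupling $U$ is bounded and self-adjoint. The
single-channel problem is a special case. Triplet levels are denoted by $E_k$
and singlet levels by $e_k=E_k-\Delta_k$. For some radius $a$ and some
$n\ge2$ we assume the following.
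\begin{description}
\item[(i)] $W\ge0$ is not identically zero and vanishes for $r>a$. The
coupling $U$ annihilates functions supported in $r<a$. Both $|V|$ and $W$ are
at most ${\rm const}/r$ for $r<a$, and for $r\ge a$ the potential $V$ is
locally bounded and bounded below.
\item[(ii)] Up to $E_n$ the spectrum of $H_t$ consists of simple levels, and
$e_1<E_1<e_2<\dots<e_n<E_n$.
\item[(iii)] The $n$th singlet w.f. has no node in $0<r\le a$.
\end{description}
The shapes of $V$ and $W$ are otherwise free. All bounds below are statements
about this class of Hamiltonians.

\section{Wave function at the origin}
Let $\varphi_t(r,E)$ and $\varphi_s(r,E)$ solve the radial equations with the
potentials $V$ and $V-W$ on $(0,a]$, with $\varphi(0)=0$ and
$\varphi'(0)=1$. For $r\le a$ a triplet eigenstate $\alpha$ equals
$R_\alpha(0)\varphi_t(r,E_\alpha)$. We need three facts about these
functions.

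\medskip\noindent
{\bf a. Relation to the widths.} Summing over all triplet states, including
the continuum, define
\be
 d\rho(E)=\sum_\alpha|R_\alpha(0)|^2\delta(E-E_\alpha)\,dE,\qquad
 \Pi(e)-\Pi(e')=\int\frac{(e-e')\,d\rho(E)}{(E-e)(E-e')} .
\label{Pi}
\ee
Only differences of $\Pi$ will occur, and the normalization of $\rho$ will
cancel. As in Ref.~\cite{BB} we use the Van Royen--Weisskopf formula,
$w_k\propto M_k^2\,\Gamma_{ee}(kS)$. Its QCD factor is common to all levels
and drops out. The weights are listed in Table~\ref{t1}.

\begin{table}[ht]
\caption{Vector levels (GeV), width ratios and weights, from
Refs.~\cite{PDG,CLEO}. The ground-state masses are 9.4604 and 3.0969
GeV.\label{t1}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{$b\bar b$}&\multicolumn{3}{c|}{$c\bar c$}\\\cline{2-7}
&$E_k-E_1$&$\Gamma_k/\Gamma_1$&$w_k/w_1$&$E_k-E_1$&$\Gamma_k/\Gamma_1$&$w_k/w_1$\\
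\hline
$2S$&0.5630&0.457(8)&0.5130&0.5892&0.421(11)&0.597\\
$3S$&0.8947&0.329(6)&0.3942&0.943&0.156(13)&0.265\\
$4S$&1.1190&0.203(22)&0.254&1.318&0.105(13)&0.213\\
$5S$&1.4248&0.23(5)&0.306&&&\\
$6S$&1.5396&0.10(2)&0.131&&&\\
\hline
\end{tabular}
\end{center}
\end{table}

\noindent
{\bf b. Dependence on the energy.} Let $f_0$ be any solution of one of the
two radial equations at the energy $E_0$. Let $C(r,r')$ be the solution with
$C=0$ and $\partial_rC=1$ at $r=r'$. By (i), all solutions are bounded at the
origin and their derivatives are at most logarithmic. Hence $C$ is bounded,
and the iteration of
\be
 f(r,E)=f_0(r)+ms\int_0^rC(r,r')f(r',E)\,dr',\qquad s=E_0-E,
\label{volt}
\ee
converges for all $s$. We call $f$ the continuation of $f_0$. It is linear in
$f_0$, solves the radial equation at the energy $E$, and satisfies
$f-f_0=O(r^2)$, $f'-f_0'=O(r)$. In particular $\varphi(r,E)$ is the
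continuation of $\varphi(r,E_0)$.

Suppose that $f_0>0$ on $(0,b)$, with $b\le a$. Then
$C(r,r')=f_0(r)f_0(r')\int_{r'}^rf_0^{-2}dx\ge0$, and therefore:
\begin{description}
\item[b1.] For $r\le b$, $f$ is a power series in $s$ with non-negative
coefficients. Thus $f$, and any product of such functions, is non-decreasing
and convex in $s\ge0$.
\end{description}
Integrating $(f\,\partial_sf'-f'\partial_sf)'=mf^2$ twice gives
\be
 \partial_s\ln f(r)=m\int_0^rdx\int_0^xdy\,\frac{f^2(y)}{f^2(x)} .
\label{logder}
\ee
The right-hand side grows with $r$. Hence $f(y)/f(x)$ decreases with $s$ for
$y<x$, and so does the right-hand side itself. This proves:
\begin{description}
\item[b2.] For $s\ge0$, $\ln(f/f_0)$ is non-decreasing in $r$ and concave in
$s$.
\end{description}
By (iii) and b1, $\varphi_s>0$ on $(0,a]$ for all $E\le e_n$. At equal
energies
\be
 \varphi_s\varphi_t'-\varphi_s'\varphi_t=m\int_0^rW\varphi_s\varphi_t\,dr' ,
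\label{wr}
\ee
so $\varphi_t/\varphi_s$ is non-decreasing in $r$ and $\varphi_t>0$ as well.
The integrand of (\ref{logder}) is then at least as large for $\varphi_s$ as
for $\varphi_t$. Consequently
\be
 1\le t(r)\equiv\frac{\varphi_t(r,e_1)}{\varphi_t(r,e_n)}
 \le\sigma(r)\equiv\frac{\varphi_s(r,e_1)}{\varphi_s(r,e_n)}\le\sigma(a).
\label{ts}
\ee
The number $\sigma(a)$ is the ratio of the first and $n$th singlet w.f. at
$r=a$, both normalized to $R(0)=1$. It tends to 1 for a short range.

\medskip\noindent
{\bf c. Singlet states and the triplet Green function.} For $i\le n$ put
\be
 B_i=\int_0^aW\varphi_t(r,e_i)\varphi_s(r,e_i)\,dr ,\qquad
 B_1\ge\dots\ge B_n>0,
\ee
where the ordering follows from b1. By (ii) the $i$th singlet state $v_i$ is
not an eigenstate of $H_t$, so it does not vanish identically on $(0,a)$.
Normalize it to $v_i=\varphi_s(r,e_i)/(mB_i)$ there. Let $\chi_i$ be the
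state obtained by replacing $v_i$ on $(0,a)$ with the solution of the triplet
equation at $e_i$ that has the same value and slope at $r=a$.

Equation (\ref{wr}) at $r=a$ gives $\chi_i\varphi_t'-\chi_i'\varphi_t=1$,
that is, $\chi_i(0)=1$. Thus $\chi_i/\varphi_t$ decreases with $r$, and since
$\chi_i(a)>0$ we have $\chi_i>0$ on $(0,a]$. Further, at the energy $e_i$,
\be
 \chi_i\varphi_s'-\chi_i'\varphi_s=m\int_r^aW\chi_i\varphi_s\,dr',
 \qquad\mbox{so that}\qquad m\int_0^aW\chi_i\varphi_s\,dr=1 .
\label{norm}
\ee
The first relation shows that $v_i/\chi_i$ rises from 0 at the origin to 1 at
$r=a$.

The state $\chi_i$ is normalizable and satisfies the triplet equation, except
for the boundary condition at the origin. Integration by parts gives
$\langle\chi_i,(H_t-e_i)f\rangle=f'(0)/m$ for $f$ in the domain of $H_t$. The
overlap of $\chi_i$ with the eigenstate $\alpha$ is therefore
$R_\alpha(0)/[m(E_\alpha-e_i)]$. Completeness and one more integration by
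parts give
\be
 \Pi(e_j)-\Pi(e_i)=m^2(e_j-e_i)\langle\chi_i,\chi_j\rangle
 =m\lim_{r\to0}(\chi_i\chi_j'-\chi_i'\chi_j).
\label{green}
\ee
Finally, for $r,r'\le a$ the triplet Green function at $e_n$ is
$m\varphi_t(r_<,e_n)\chi_n(r_>)$. Its spectral representation at $r=r'$ reads
\be
 \kappa(r)\equiv\frac{m\chi_n(r)}{\varphi_t(r,e_n)}
 =\int\frac{d\rho(E)}{E-e_n}\,
 \frac{\varphi_t^2(r,E)}{\varphi_t^2(r,e_n)} .
\label{kappa}
\ee

\section{Hyperfine splitting}
Three constraints follow. The first two hold to all orders in $W$.
\begin{description}
\item[A. Two levels.] Under (i)--(iii), for $i<j\le n$,
\be
 \int\frac{d\rho(E)}{(E-e_i)(E-e_j)}
 =m^2\int_0^a(\chi_i\chi_j-v_iv_j)\,dr>0 .
\label{A}
\ee
Thus $\Pi(e_1)<\dots<\Pi(e_n)$. Since $\Pi$ increases between its poles, each
splitting puts an upper bound on the later ones.

\item[B. Three levels.] Let $1<j<n$ and $q\ge\sigma(a)$, and define
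\[
 X_i=\Pi(e_n)-\Pi(e_i),\qquad \tau=\frac{e_n-e_j}{e_n-e_1},
\]
\[
 K(t)=\sum_{k=1}^n\frac{w_k\,\ell_t^2(E_k)}{E_k-e_n},\qquad
 \ell_t(E)=1+(t-1)\frac{e_n-E}{e_n-e_1}.
\]
If (i)--(iii) hold, $\ell_q(E_n)>0$ and $K(q)>X_1$, then
\be
 \frac{Q^\tau-1}{Q-1}\;\le\;\frac{X_j}{X_1}\;\le\;\tau\max_{1\le t\le q}h(t),
\label{B}
\ee
where
\[
 Q=q^2\Big[1+\frac{X_1}{K(q)}\Big],\qquad
 h(t)=\frac{K(t)-X_j}{K(t)-X_1}\Big[\tau+\frac{2(1-\tau)}{1+t}\Big].
\]
If $\sum_{k\le n}w_k(E_k-e_n)\le0$, the maximum is attained at $t=1$ or
$t=q$.

\item[C. First order.] Assume (i), and that the $n$th triplet w.f. has no
node in $(0,a)$. To first order in $W$, the numbers $F_k=\sqrt{\Delta_k/w_k}$
satisfy, for $n\ge3$,
\be
 F_2-(F_1-F_2)\frac{E_n-E_2}{E_2-E_1}\;\le\;F_n\;\le\;F_2 .
\label{C}
\ee
\end{description}
If $a\to0$ at fixed $e_i$ and $e_j$, the integral in (\ref{A}) vanishes. One
then recovers the known equation $\Pi(e)={\rm const}$ for a point interaction
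\cite{AGHH}, and keeping only the nearest pole in it gives Eq.~(\ref{LO}).
Apart from the range parameter $q$, the inequalities contain only masses and
ratios of spectral weights.

\subsection{Derivation of the bounds}
{\bf Case A.} The singlet states are orthogonal, and $\chi_i$ differs from
$v_i$ only on $(0,a)$. Hence
$\langle\chi_i,\chi_j\rangle=\int_0^a(\chi_i\chi_j-v_iv_j)\,dr$. This is
positive, because $0<v_i\le\chi_i$ with strict inequality near the origin.
Equations (\ref{Pi}) and (\ref{green}) now give (\ref{A}).

\medskip\noindent
{\bf Case B.} By A we have $X_1>X_j>0$. All continuations start from
$E_0=e_n$, so the value of $s$ at $e_j$ is $\tau$ times its value at $e_1$.

\smallskip\noindent
{\it Step 1: a lower bound on $\kappa$.} Fix $r\le a$, write $t=t(r)$, and
put $z(E)=\varphi_t(r,E)/\varphi_t(r,e_n)$. Let $\lambda>e_n$ be the lowest
Dirichlet level of $V$ on $(0,r)$. By b1, applied with $E_0=\lambda$, the
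function $z$ is positive and convex for $E<\lambda$, and $z(\lambda)=0$. It
equals the linear function $\ell_t$ at $e_1$ and $e_n$. Hence $z\le\ell_t$ on
$[e_1,e_n]$ and $z\ge\ell_t$ on $[e_n,\lambda]$.

Since $\ell_t(\lambda)\le0<\ell_q(E_n)\le\ell_t(E_n)$, we have $\lambda>E_n$.
In (\ref{kappa}) the terms with $k<n$ are negative and have
$z^2\le\ell_t^2$. The term $k=n$ is positive and has $z^2\ge\ell_t^2$. The
rest of the spectrum contributes a non-negative amount. Each term of $K(t)$
decreases on $[1,q]$, so
\be
 \kappa(r)\ge K(t(r))\ge K(q)>X_1 .
\label{kb}
\ee

\noindent
{\it Step 2: continuation of $\chi_n$.} Let $\theta(r,E)$ be this
continuation. Both $\theta(r,e_i)$ and $\chi_i$ equal 1 at the origin, so
they differ by a multiple of $\varphi_t(r,e_i)$. The Wronskian of $\theta$
with $\chi_n$ vanishes at the origin, and (\ref{green}) fixes the multiple:
\be
 m\theta(r,e_i)=m\chi_i(r)+X_i\,\varphi_t(r,e_i).
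\label{theta}
\ee

\noindent
{\it Step 3: the upper bound.} Define
\[
 p_i(r)=\frac{(\varphi_t\varphi_s)(r,e_i)}{(\varphi_t\varphi_s)(r,e_n)},\qquad
 d_i(r)=\frac{[m\theta(r,e_i)-\kappa(r)\varphi_t(r,e_i)]\,\varphi_s(r,e_i)}
 {(\varphi_t\varphi_s)(r,e_n)},
\]
and $d\mu=W(\varphi_t\varphi_s)(r,e_n)\,dr$, whose total mass is $B_n$. With
(\ref{theta}), the second relation in (\ref{norm}) becomes
$\int d\mu\,[(\kappa-X_i)p_i+d_i]=1$. For $i=n$ it reads
$\int d\mu\,\kappa=1$. Subtraction gives the exact formula
\be
 X_iB_n=\int d\mu\,\big[(\kappa-X_i)(p_i-1)+d_i\big].
\label{rep}
\ee
We compare the integrands for $i=j$ and $i=1$ at each $r$.

Since $\kappa$ decreases, the function
$m\chi_n(x)-\kappa(r)\varphi_t(x,e_n)$ is positive for $x<r$ and vanishes at
$x=r$. By b1, $d_i(r)$ is therefore the value of a non-negative convex
function of $s$ that vanishes at $s=0$. Hence $0\le d_j\le\tau d_1$.

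Next, $p_1=t\sigma$. Convexity of $\varphi_t$ and $\varphi_s$ separately
gives $p_j\le[1+\tau(t-1)][1+\tau(\sigma-1)]$, or
\[
 p_j-1\le\tau\big[(t\sigma-1)-(1-\tau)(t-1)(\sigma-1)\big].
\]
From $\sigma\ge t$ it follows that $(\sigma-1)(t+1)\ge t\sigma-1$. Therefore
\[
 p_j-1\le\tau\,(p_1-1)\Big[\tau+\frac{2(1-\tau)}{1+t}\Big].
\]
The ratio $(\kappa-X_j)/(\kappa-X_1)$ decreases with $\kappa$, so (\ref{kb})
yields
\[
 (\kappa-X_j)(p_j-1)\le\tau\,h(t)\,(\kappa-X_1)(p_1-1).
\]
Also $h(1)>1$, so $d_j\le\tau h(1)d_1$. Both terms in (\ref{rep}) are
non-negative, and the upper bound in (\ref{B}) follows.

If $\sum_{k\le n}w_k(E_k-e_n)\le0$, then $K(t)$ is concave and $1/(K-X_1)$ is
log-convex. Each factor of $h$ is then a sum of log-convex functions. So $h$
is convex and has its maximum at an end point.

\smallskip\noindent
{\it Step 4: the lower bound.} By (\ref{norm}),
$d\nu=mW\chi_n\varphi_s(r,e_n)\,dr$ is a probability measure. Put
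$g_i=(\theta\varphi_s)(r,e_i)/(\theta\varphi_s)(r,e_n)$. Equations
(\ref{norm}) and (\ref{theta}) give
\be
 X_iB_i=\int d\nu\,(g_i-1).
\label{rep2}
\ee
By b1 and b2, $g_j\ge g_1^\tau$ and $1\le g_1(r)\le g_1(a)$. At $r=a$ we use
(\ref{theta}), $\chi_i(a)=v_i(a)$, (\ref{ts}) and (\ref{kb}):
\[
 g_1(a)=\sigma(a)\Big[\sigma(a)\frac{B_n}{B_1}
 +\frac{X_1\,t(a)}{\kappa(a)}\Big]\le Q .
\]
On $[1,Q]$ the concave function $x^\tau$ lies above its chord, so
\[
 g_j-1\ge(g_1-1)\,\frac{Q^\tau-1}{Q-1}.
\]
Inserting this in (\ref{rep2}) and using $B_j\le B_1$ completes the proof of
(\ref{B}).

\medskip\noindent
{\bf Case C.} In first order $F_k^2=\int W\varphi_t^2(r,E_k)\,dr$. By b1 with
$E_0=E_n$, the function $\varphi_t(r,E)$ is non-negative, non-increasing and
convex in $E\le E_n$. The triangle inequality gives the same properties for
its norm in $L^2(W\,dr)$. This is (\ref{C}).

\subsection{Bottomonium}
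The $1S$, $2S$ and $3S$ levels lie below the $B\bar B$ threshold, so A and B
apply with $n=3$ and $j=2$. We take $\Delta_1=61.7(2.0)$ MeV \cite{PDG}. For
$\Delta_2/\Delta_1$ we average the lattice results 0.445(28) \cite{HPQCD} and
0.403(59) \cite{Meinel} with the Belle value 0.42(9) \cite{Belle,Burns1}.
This gives 0.436(24), or $\Delta_2=26.9(1.5)$ MeV at fixed $\Delta_1$.

For the range we take $q=2$. To see what this allows, approximate the
potential at short distance by a constant, put the first $3S$ node at 0.25
fm, and take $m=4.8$ GeV. Then $\sigma(a)=2$ at $a\approx0.17$ fm, three
times the smearing radius of Ref.~\cite{BB}. This estimate is only for
orientation and does not enter the bounds.

The spectrum above the $3S$ level is an input, and we shall vary it by
$\pm50\%$. From now on $w_1=1$, and energies are measured in GeV from $E_1$.
We use the poles of Table~\ref{t1} and a continuum
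$d\rho=\rho_0\sqrt{E/E_c}\,dE$ above $E_c=1.64$ GeV, with the energy
dependence of nonrelativistic phase space. The duality estimate
$d\Gamma_{ee}/dM=2\alpha^2R_b/9\pi$ at $E_c$, with $R_b=1/3$,
$\alpha=1/132$ and $\Gamma_{ee}(1S)=1.34$ keV, gives $\rho_0=1.4$ GeV$^{-1}$.
Then
\be
 \Pi(e)=\sum_{k=1}^6\frac{w_k}{E_k-e}
 +2\rho_0\sqrt{e/E_c}\;{\rm artanh}\sqrt{e/E_c},
\ee
and $\Pi(e_1)=17.840$, $\Pi(e_2)=20.256$ GeV$^{-1}$.

Case A needs no value of $q$. From $\Delta_1$ alone it gives $\Delta_2<30.8$
MeV and $\Delta_3<23.3$ MeV. With $\Delta_2$ included it gives
$\Delta_3<20.4$ MeV.

For all $\Delta_3<20.4$ MeV one has $\ell_2(E_3)>0$ and $K(2)-X_1>8.7$
GeV$^{-1}$, so case B applies. The maximum of $h$ is at $t=1$. The quantities
in (\ref{B}) are shown in Table~\ref{t2}.

\begin{table}[ht]
\caption{The bound (\ref{B}) for trial values of $\Delta_3$ (MeV). $X_i$ and
$K$ are in GeV$^{-1}$.\label{t2}}
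\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\Delta_3$&$X_1$&$X_2$&$K(1)$&$K(2)$&$\tau$&lower&$X_2/X_1$&upper\\
\hline
18.6&4.28&1.86&18.41&13.18&0.3626&0.193&0.435&0.425\\
19.2&3.61&1.19&17.75&12.51&0.3621&0.195&0.330&0.424\\
19.8&2.98&0.56&17.12&11.88&0.3617&0.197&0.188&0.424\\
\hline
\end{tabular}
\end{center}
\end{table}

The ratio $X_2/X_1$ decreases monotonically with $\Delta_3$ and equals 0.450
at 18.5 MeV. The upper bound stays below 0.44 on the whole range, and below
0.425 for $\Delta_3\ge18.5$ MeV. The lower bound exceeds 0.19 for
$\Delta_3\ge19.8$ MeV. Hence
\be
 18.6~{\rm MeV}<\Delta_3<19.8~{\rm MeV}
\label{window}
\ee
for every Hamiltonian (\ref{H}) that satisfies (i)--(iii), has
$\sigma(a)\le2$, and reproduces this input.

\begin{table}[ht]
\caption{Allowed intervals of $\Delta_3$ (MeV) for different input, rounded
outwards.\label{t3}}
\begin{center}
\begin{tabular}{|l|c|}
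\hline
central input&18.6--19.8\\
spectrum above $3S$ multiplied by 0.5&18.5--19.2\\
spectrum above $3S$ multiplied by 1.5&18.6--20.5\\
$\Delta_2=28.4$ MeV&20.4--21.1\\
$\Delta_2=25.4$ MeV&16.8--18.5\\
$\Delta_2=25.4$ MeV and $w_k\propto\Gamma_{ee}(kS)$, $\rho_0=1.0$ GeV$^{-1}$
&17.4--17.8\\
\hline
\end{tabular}
\end{center}
\end{table}

The dependence on the input is shown in Table~\ref{t3}. Its last row uses
twice the quark mass in the width formula. With that choice case A requires
$\Delta_2<26.8$ MeV, so the comparison is made at the lower value of
$\Delta_2$. The interval lies inside the one obtained with the meson masses.
The 4 MeV ambiguity of Eq.~(\ref{LO}) disappears because a smooth change of
the weights is largely compensated once both lower splittings are fixed.

The input errors of $\Delta_3$ are 1.6 MeV from $\Delta_2/\Delta_1$, 0.6 MeV
from $\Delta_1$, 0.4 MeV from the widths, and 0.4 MeV from the higher
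spectrum. Adding them in quadrature and using $M(\Upsilon(3S))=10355.1(5)$
MeV, we obtain
\be
 \Delta_3=19.2\pm0.6\pm1.8~{\rm MeV},\qquad
 M(\eta_b(3S))=10335.9\pm0.6\pm1.9~{\rm MeV}.
\label{result}
\ee
The first error is the half-width of (\ref{window}). For other input, the
centre of the interval moves by about
$1.0\,\delta\Delta_2-0.14\,\delta\Delta_1$. A tail of $W$ beyond $a$ with
$|W|\le\epsilon$ shifts each $e_i$ by at most $\epsilon$, by the min-max
principle. It therefore changes the prediction by at most about $2\epsilon$.

The higher vector states lie above threshold. For them we give only the
first-order single-channel bounds (\ref{C}), which is the approximation used
in Ref.~\cite{BB}. They are listed in Table~\ref{t4}.

\begin{table}[ht]
\caption{First-order bounds (\ref{C}) on $\Delta_n$ (MeV) for central input.
Both ends of each interval scale with the width $\Gamma_n$ of
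Table~\ref{t1}.\label{t4}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{$b\bar b$}&\multicolumn{2}{c|}{$c\bar c$}\\\cline{2-5}
&Eq.~(\ref{C})&Ref.~\cite{BB}&Eq.~(\ref{C})&Ref.~\cite{BB}\\
\hline
$3S$&18.6--20.7&10&17.0--21.5&16(2)\\
$4S$&11.1--13.4&6&10.4--17.3&12(4)\\
$5S$&12.1--16.1&6&&\\
$6S$&4.9--6.9&3&&\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Charmonium}
Here $\Delta_1=112.8$ MeV and $\Delta_2=48.4$ MeV are both measured
\cite{PDG}, so case A can be tested. The $J/\psi$ and $\psi(2S)$ contribute
$-16.4$ and $+17.6$ GeV$^{-2}$ to the left-hand side of (\ref{A}), and all
higher states contribute positive amounts. The inequality thus holds whatever
the higher spectrum is. By contrast, Eq.~(\ref{LO}) with the same weights
gives $\Delta_2=67$ MeV.

The first-order bounds for the $3S$ and $4S$ levels are included in
Table~\ref{t4}, with $\psi(4040)$ and $\psi(4415)$ taken as pure $S$ waves.
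They refer to the single-channel problem. The $D^*$--$D$ mass difference
\cite{MR} and $S$--$D$ mixing may move the physical states outside these
intervals.

\section{Conclusions}
Our results are as follows.
\begin{enumerate}
\item The proportionality between HF splittings and di-electron widths is the
leading approximation to the exact sum rule (\ref{A}). Two splittings bound a
later one from both sides, Eq.~(\ref{B}). This holds to all orders, for any
static potential and any short-range smearing profile of fixed sign, and with
spin-symmetric open channels acting at $r>a$.

\item For the $3S$ state of bottomonium the whole freedom of these models
amounts to $\pm0.6$ MeV, and $M(\eta_b(3S))=10335.9\pm0.6\pm1.9$ MeV. The
second error is only slightly smaller than that quoted in Ref.~\cite{Burns2}.
The gain is that smearing and higher orders are now bounded, and that the 4
MeV ambiguity in the width formula no longer affects the result.

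\item The bounds are not theorems of QCD. Relativistic kinetic energy, the
tensor force and the $B^*$--$B$ mass difference lie outside the Hamiltonians
(\ref{H}), and no error for them is included in (\ref{result}).
\end{enumerate}
A measurement of the $\eta_b(2S)$ mass to 0.5 MeV would remove most of the
input error. An $\eta_b(3S)$ found outside the resulting interval would then
point to dynamics beyond a short-range spin-spin potential.

\end{document}
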